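\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\langle #1\rangle}

\title{The Kim--Milman Contraction Theorem via a Convex Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Milman extended Caffarelli's contraction theorem to products of a Gaussian and of radial measures whose potentials have non-positive third derivative, the target being any log-concave perturbation with matching symmetries. We give a short proof, which applies to the Brenier map itself and uses neither a diffusion nor any regularity theory for PDE. If $\varphi$ is the Brenier potential, we replace $|x|^2/2-\varphi$ by its convex envelope. The map obtained in this way is automatically a contraction. Its Jacobian is at least as large as the one required to transport the source onto the target, and equality follows because both measures have mass one.
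\end{abstract}

\section{Introduction}

This note concerns an extension of the following result from \cite{Caf}:

\begin{thm*}[Caffarelli]
If $\mu$ is a non-degenerate Gaussian measure on $\R^n$ and $\nu=e^{-V}\mu$ is a probability measure with $V$ convex, then the Brenier map from $\mu$ to $\nu$ is a contraction.
\end{thm*}

Here a \emph{contraction} is a map $T$ with $|Tx-Ty|\le|x-y|$ for all $x,y$. We write $T_*\mu=\mu\circ T^{-1}$. The \emph{Brenier map} is the $\mu$-a.e.\ unique gradient of a convex function which satisfies $T_*\mu=\nu$. Kim and Milman \cite{KM} discovered that many non-Gaussian sources are allowed too, provided that $V$ shares their symmetries. Our purpose is to give a simpler proof of their theorem.

\subsection{Main Result}

Let $\R^n=E_0\oplus E_1\oplus\dots\oplus E_k$ be an orthogonal decomposition, and let $x_i$ denote the component of $x$ in $E_i$.

\begin{dfn*}
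Let $G=O(E_1)\times\dots\times O(E_k)$, acting trivially on $E_0$. A function $f$ on $\R^n$ is called \emph{invariant} if $f\circ\sigma=f$ for all $\sigma\in G$.
\end{dfn*}

\begin{thm}[Kim--Milman]\label{thm:main}
Let
\begin{equation}\label{eq:U}
U(x)=Q(x_0)+\sum_{i=1}^k\rho_i(|x_i|),
\end{equation}
where $Q$ is a quadratic polynomial on $E_0$ and each $\rho_i\in C^1([0,\infty))$ has a concave derivative. Let $V:\R^n\to\R\cup\{+\infty\}$ be convex, lower semi-continuous and invariant. Put $W=U+V$, and assume that $\mu=e^{-U}dx$ and $\nu=e^{-W}dx$ are probability measures.

Then there is an invariant convex function $\psi\in C^1(\R^n)$ such that $T=\nabla\psi$ is a contraction and $T_*\mu=\nu$. In particular, $T$ commutes with $G$ and is the Brenier map from $\mu$ to $\nu$.
\end{thm}

\begin{rmk*}
In \cite{KM} it is assumed that $U\in C^{3,\alpha}_{loc}$ is convex, that $\rho_i'''\le0$, and that $V$ is finite. These assumptions imply ours. Thus Theorem \ref{thm:main} contains both the main result \cite[Theorem 1.1]{KM} and its version for the Brenier map \cite[Theorem 1.3]{KM}. The examples $\rho_i(r)=r^{s}$, $1\le s\le 2$, are covered without smoothing. The case $k=0$ is Caffarelli's theorem, which we do not assume.
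\end{rmk*}

\subsection{The Construction}\label{sec:construction}

Suppose for now that $\nu$ has compact support, and let $\nabla\varphi$ be the Brenier map. The theorem amounts to the convexity of $|x|^2/2-\varphi$. We impose this property by force, setting
\begin{equation}\label{eq:def}
g:=\frac{|x|^2}{2}-\varphi,\qquad
\bar g:=\sup\{\ell:\ \ell\text{ affine},\ \ell\le g\},\qquad
\psi:=\frac{|x|^2}{2}-\bar g .
\end{equation}
It is easy to see that $\psi$ is still convex, so that $T=\nabla\psi$ is a contraction. What has to be shown is that $T$ still pushes $\mu$ onto $\nu$.

\subsection{The Reduction}

Since the two measures have the same mass, one half of the change-of-variables formula is enough:

\begin{thm}\label{thm:jac}
In the setting of Theorem \ref{thm:main}, let $\nu$ be compactly supported. Then the function $\psi$ in \eqref{eq:def} is invariant, convex and $C^1$, and $T=\nabla\psi$ is a contraction. At every point $x$ where $T$ is differentiable,
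\begin{equation}\label{eq:jac}
\log\det DT(x)\ \ge\ W(Tx)-U(x).
\end{equation}
\end{thm}

Let us explain the idea, pretending that $\varphi$ is smooth. Every $x$ is an average of points $z$ at which one affine function, of slope $p$, touches $g$ from below. At these points $\nabla\varphi(z)=z-p$, so the change-of-variables formula reads
\[
\log\det D^2\varphi(z)=W(z-p)-U(z).
\]
Now average over $z$. The matrix $DT(x)$ dominates the average of $D^2\varphi(z)$, and $\log\det$ is concave. Hence \eqref{eq:jac} follows if the right-hand side is convex in $z$. For quadratic $U$ this is obvious. In general, symmetry confines the points $z$ to a convex set on which it follows from the concavity of the $\rho_i'$.

\subsection{Earlier Work}

The two proofs in \cite{KM}, one by heat flow and one by differentiating the Monge--Amp\`ere equation, are the only ones we know for the non-Gaussian statement. Caffarelli's theorem itself has several other proofs; see the survey \cite{Kol} and the entropic arguments in \cite{FGP,CP,GS}.

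The closest argument to ours is the recent proof of Caffarelli's theorem by Gozlan \cite{Goz}, which builds on \cite{GJ,GLS} and treats the Gaussian case. It also uses a contraction $\Id-\nabla\bar g$ which acts by translation on the sets where a convex function $\bar g$ is affine. It compares Hessians along these sets, and concludes from the concavity of $\log\det$ and the normalization of mass. There, however, $\bar g$ is a dual optimizer for a projection problem in the convex order, and the averaging comes from Strassen's theorem. Here $\bar g$ is a convex envelope and the averages are finite convex combinations.

Proving convexity by showing that the convex envelope of a solution satisfies a differential inequality is the method of Alvarez, Lasry and Lions \cite{ALL}. That mass balance turns subsolutions of the transport problem into solutions is also a known principle; see Hamfeldt \cite{Ham}. What we add is the combination of these ideas for the Brenier potential, and the observation (Lemma \ref{lem:convex}) that the hypotheses of \cite{KM} supply the convexity it requires.

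\subsection{Organization}

Theorem \ref{thm:jac} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:ends}. Section \ref{sec:compare} compares the argument with the earlier ones.

\section{Proof of Theorem \ref{thm:jac}}\label{sec:proof}

\subsection{Standard facts}

We use only the following textbook material.

\begin{itemize}
\item[(A)] \emph{Convex functions} (\cite[\S\S23, 25]{Roc}, \cite[\S6.4]{EG}). Let $f:\R^n\to\R$ be convex. It has a supporting affine function at every point. It has a second-order Taylor expansion at almost every point, and $D^2f$ will always denote this pointwise Hessian. The gradient $\nabla f$ is continuous on the set where it exists. If a smooth function $q$ touches $f$ from above at $z$, then $\nabla f(z)$ exists and equals $\nabla q(z)$. If $|x|^2/2-f$ is also convex, then $f\in C^1$ and $\nabla f$ is a contraction, since the mollifications of $f$ have Hessians between $0$ and $\Id$.

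\item[(B)] \emph{The Brenier map} (\cite{Bre,McC1}, \cite[Theorem 4.4]{McC2}; see also \cite[Theorem 4.8]{Vil}). Given probability measures $\mu=f_0\,dx$ and $\nu=f_1\,dx$, there is a convex $\varphi$, finite $\mu$-a.e., with $(\nabla\varphi)_*\mu=\nu$. Its gradient is unique $\mu$-a.e., and $f_0=f_1(\nabla\varphi)\det D^2\varphi$ holds $\mu$-a.e.

\item[(C)] \emph{Lipschitz maps} (\cite[Chapter 3]{EG}). A Lipschitz map $T:\R^n\to\R^n$ is differentiable almost everywhere. If it is injective on a measurable set $S$, then $\int_S f(Tx)\,|\det DT(x)|\,dx=\int_{T(S)}f$ for every Borel $f\ge0$.
\end{itemize}

\subsection{The envelope gives a contraction}

Let $\varphi$ be given by (B). Since $\mu$ has a positive density, $\varphi$ is finite almost everywhere, hence everywhere, and
\begin{equation}\label{eq:MA}
\log\det D^2\varphi=W(\nabla\varphi)-U\qquad\text{a.e.}
\end{equation}
Since $\nu$ has compact support, $\varphi$ is Lipschitz. For $\sigma\in G$, the gradient of $\varphi\circ\sigma$ also pushes $\mu$ onto $\nu$. By uniqueness $\varphi\circ\sigma-\varphi$ is constant, and it vanishes at the origin. So $\varphi$ is invariant, and therefore so are $g$, $\bar g$ and $\psi$. The function $g$ is continuous and $g(z)/|z|\to\infty$ as $|z|\to\infty$. In particular, $\bar g$ is a finite convex function.

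Fix $x\in\R^n$, and let $\ell$ be an affine function supporting $\bar g$ at $x$. We first recall why $x$ lies in the convex hull of the compact set $K=\{g=\ell\}$. Otherwise there is an affine function $a$ with $a(x)>0$ and $a<0$ on $K$. On the closed set $\{a\ge0\}$, the function $g-\ell$ is continuous, positive and superlinear. Hence $g-\ell\ge\eps a$ there for some $\eps>0$, and this inequality is trivial elsewhere. It gives $\bar g(x)\ge\ell(x)+\eps a(x)>\bar g(x)$, which is absurd.

We may therefore write $x$ as a finite convex combination
\begin{equation}\label{eq:contact}
x=\sum_j\lambda_jz^j,\qquad \lambda_j>0,\qquad \sum_j\lambda_j=1,\qquad g(z^j)=\bar g(z^j)=\ell(z^j).
\end{equation}
For every $h\in\R^n$ we have
\[
\bar g(x+h)\le\sum_j\lambda_j\,\bar g(z^j+h)\le\sum_j\lambda_j\,g(z^j+h),
\]
with equality at $h=0$. The quantity $\sum_j\lambda_j|z^j+h|^2-|x+h|^2$ does not depend on $h$, so this says that
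\begin{equation}\label{eq:touch}
u(h)-\psi(x+h)\ \text{ is maximal at } h=0,\qquad\text{where}\quad u(h):=\sum_j\lambda_j\,\varphi(z^j+h).
\end{equation}
As $u$ is convex, $\psi$ has a supporting affine function at $x$. Since $x$ was arbitrary, $\psi$ is convex. So is $|x|^2/2-\psi=\bar g$. By (A), $\psi\in C^1$ and $T=\nabla\psi$ is a contraction.

\subsection{The Jacobian inequality}

We need two lemmas, whose proofs are postponed to the next subsection. The first is the familiar passage from almost-everywhere subsolutions to viscosity subsolutions (compare \cite[Appendix]{CIL}). The second is the only step which uses the special form of $U$ and the convexity of $V$.

\begin{lem}\label{lem:touch}
Let $u:\R^n\to\R$ be convex, with $\log\det D^2u\ge c$ almost everywhere near $0$. Let $w$ have a second-order Taylor expansion at $0$, with Hessian $M\ge0$. If $u-w$ is maximal at $0$, then $\log\det M\ge c$.
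\end{lem}

\begin{lem}\label{lem:convex}
For each $p\in\R^n$, the function
\[
F_p(z):=W(z-p)-U(z)
\]
is convex on a convex set which contains $\{z:\nabla\bar g(z)=p\}$.
\end{lem}

\begin{proof}[Proof of \eqref{eq:jac}]
Let $T$ be differentiable at $x$, so that $\psi$ has a second-order expansion at $x$ with Hessian $DT(x)\ge0$. Take $\ell$, $z^j$, $\lambda_j$ and $u$ as above, and put $p=\nabla\ell$. Since $\ell$ supports $\bar g$ at $x$ and at each $z^j$, and $|\cdot|^2/2-\ell$ touches $\varphi$ from above at each $z^j$, we have
\[
Tx=x-p,\qquad \nabla\bar g(z^j)=p,\qquad \nabla\varphi(z^j)=z^j-p .
\]
By the concavity of $\log\det$ and \eqref{eq:MA}, for almost every $h$,
\[
\log\det D^2u(h)\ \ge\ \sum_j\lambda_j\Big[W\big(\nabla\varphi(z^j+h)\big)-U(z^j+h)\Big].
\]
As $h\to0$, we have $\nabla\varphi(z^j+h)\to z^j-p$ by (A). Since $W$ is lower semi-continuous and $U$ is continuous, the lower limit of the right-hand side is at least $\sum_j\lambda_jF_p(z^j)$. In view of \eqref{eq:touch}, Lemma \ref{lem:touch} thus applies to $w=\psi(x+\cdot)$ with any real $c<\sum_j\lambda_jF_p(z^j)$. Together with Lemma \ref{lem:convex}, this gives
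\[
\log\det DT(x)\ \ge\ \sum_j\lambda_jF_p(z^j)\ \ge\ F_p(x)\ =\ W(Tx)-U(x). \qedhere
\]
\end{proof}

\subsection{The two lemmas}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Let $\delta>0$, and let $q$ be the second-order Taylor polynomial of $w$ plus $\delta|h|^2/2$. Then $u-q$ has a strict local maximum at $0$. If $\eta_\eps\ge0$ is a standard mollifier, it follows that for small $\eps$ the function $u*\eta_\eps-q$ has a local maximum at a point $h_\eps$, with $h_\eps\to0$. Consequently
\[
M+\delta\,\Id\ \ge\ D^2(u*\eta_\eps)(h_\eps)\ \ge\ \big((D^2u)*\eta_\eps\big)(h_\eps),
\]
where the last inequality is Fatou's lemma for the non-negative second difference quotients of $u$. Since $\log\det$ is increasing and concave on positive-definite matrices, Jensen's inequality yields $\log\det(M+\delta\,\Id)\ge c$ once $\eps$ is small. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
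Let $f$ be an invariant convex $C^1$ function, and let $i\ge1$. Then $(\nabla f(z))_i$ is a non-negative multiple of $z_i$, as observed in \cite[Lemma 2.5]{KM}. Indeed, for a unit vector $e\in E_i$, the convex function $t\mapsto f(z+te)$ is symmetric about $t=-\scalar{z_i,e}$. Hence $\scalar{\nabla f(z),e}\ge0$ whenever $\scalar{z_i,e}\ge0$, which is the claim.

Apply this to both $\bar g$ and $\psi$. If $\nabla\bar g(z)=p$, then $p_i$ and $z_i-p_i$ are both non-negative multiples of $z_i$. So $z$ belongs to the convex set
\[
C_p:=\{z:\ z_i\in[1,\infty)\,p_i\ \text{ for every } i\ge1\text{ with }p_i\ne0\}.
\]
On $C_p$ we have
\[
F_p(z)=V(z-p)+\big[Q(z_0-p_0)-Q(z_0)\big]+\sum_{i\ge1,\ p_i\ne0}\big[\rho_i(r_i-|p_i|)-\rho_i(r_i)\big],
\]
where $r_i=\scalar{z,p_i}/|p_i|\ge|p_i|$ is linear in $z$. The first term is convex and the second is affine. Finally, $r\mapsto\rho_i(r-s)-\rho_i(r)$ is convex on $[s,\infty)$ for each $s>0$: its derivative $\rho_i'(r-s)-\rho_i'(r)$ is non-decreasing, because $\rho_i'$ is concave.
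\end{proof}

\section{The loose ends}\label{sec:ends}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\nu$ has compact support, and let $T=\nabla\psi$ be the map of Theorem \ref{thm:jac}. Let $\Omega$ be the set of full measure on which $T$ is differentiable. By \eqref{eq:jac}, $DT$ is invertible on $\Omega$. It follows that $T$ is injective on $\Omega$. Indeed, if $Tx=Tx'$, then the convexity of $\psi$ makes $T$ constant on $[x,x']$, and so $DT(x)(x'-x)=0$. For every Borel set $A$, \eqref{eq:jac} and (C) now give
\[
\mu(T^{-1}A)\ \le\int_{\Omega\cap T^{-1}A}e^{-W(Tx)}\det DT(x)\,dx\ =\ \nu\big(A\cap T(\Omega)\big)\ \le\ \nu(A).
\]
The same holds for the complement of $A$, and both measures have mass one. Hence $T_*\mu=\nu$.

The general case follows by the usual compactness argument (as in \cite[Lemma 3.3]{KM}). Let $B_m$ be the closed centered ball of radius $m$, and choose $R$ with $\mu(B_R)>1/2$ and $\nu(B_R)>1/2$. For integers $m\ge R$, let $\nu_m$ be the normalized restriction of $\nu$ to $B_m$. It satisfies our hypotheses, with $V$ replaced by $V+\log\nu(B_m)$ on $B_m$ and by $+\infty$ outside. Let $T_m=\nabla\psi_m$ be the resulting contraction, with $\psi_m(0)=0$.

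Since $\mu(T_m^{-1}B_R)=\nu_m(B_R)>1/2$, the set $T_m^{-1}B_R$ meets $B_R$, and so $|T_m(0)|\le2R$. By the Arzel\`a--Ascoli theorem, a subsequence of $\psi_m$ converges in $C^1_{loc}$ to an invariant convex function $\psi$ whose gradient $T$ is a contraction. For bounded continuous $f$, dominated convergence along this subsequence gives
\[
\int f\circ T\,d\mu=\lim\int f\circ T_m\,d\mu=\lim\int f\,d\nu_m=\int f\,d\nu. \qedhere
\]
\end{proof}

\section{Comparing the proofs}\label{sec:compare}

The first proof in \cite{KM} shows that a diffusion preserves the log-concavity of invariant functions. This takes a localization to balls, parabolic estimates up to the boundary, and a maximum principle for second derivatives. The associated flow must then be constructed globally and followed to equilibrium. None of these steps occurs above. On the other hand, we say nothing about that flow or about the preservation result \cite[Theorem 1.2]{KM}, which are of interest in their own right.

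The second proof in \cite{KM} differentiates \eqref{eq:MA} twice at a maximum of $\|D^2\varphi\|$. It needs Caffarelli's regularity theory in order to differentiate, and decay of $D^2\varphi$ at infinity in order to find the maximum. It also needs a separate comparison theorem of Caffarelli to show that $|(Tx)_i|\le|x_i|$ for $i\ge1$. We never differentiate the equation, and we use mass balance instead of an extremal point of the Hessian. The bound $|(Tx)_i|\le|x_i|$ costs nothing here: it appears in Lemma \ref{lem:convex}, because $\psi$ and $\bar g$ are both convex from the outset.

In the Gaussian case $k=0$, Lemma \ref{lem:convex} is immediate. What remains is a proof of Caffarelli's theorem which, unlike \cite{Goz}, needs no duality or dual attainment for weak transport costs and no martingale coupling, and, unlike \cite{FGP,CP,GS}, needs no entropic approximation.

\begin{thebibliography}{99}
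\small

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem{Bre} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{Caf} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000), 547--563. Erratum, 225 (2002), 449--450.

\bibitem{CP} S. Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.} 361 (2023), 1471--1482.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

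\bibitem{FGP} M. Fathi, N. Gozlan and M. Prod'homme. A proof of the Caffarelli contraction theorem via entropic regularization. \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper 96.

\bibitem{Goz} N. Gozlan. Presenting a proof of Caffarelli's contraction theorem via convex-order projections. arXiv:2612.13123, 2026.

\bibitem{GJ} N. Gozlan and N. Juillet. On a mixture of Brenier and Strassen theorems. \emph{Proc. Lond. Math. Soc.} 120 (2020), 434--463.

\bibitem{GLS} N. Gozlan, T. Le Gouic and P.-M. Samson. On the quadratic barycentric transport problem. arXiv:2509.04935, 2025.

\bibitem{GS} N. Gozlan and M. Sylvestre. Global regularity estimates for optimal transport via entropic regularisation. arXiv:2501.11382, 2025.

\bibitem{Ham} B. F. Hamfeldt. Convergence framework for the second boundary value problem for the Monge--Amp\`ere equation. arXiv:1807.04216, 2018.

\bibitem{KM} Y.-H. Kim and E. Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354 (2012), 827--862. Numbering as in arXiv:1002.0373.

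\bibitem{Kol} A. V. Kolesnikov. Mass transportation and contractions. arXiv:1103.1479, 2011.

\bibitem{McC1} R. J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{McC2} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Vil} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
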